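\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, a4wide, hyperref}
\newcounter{counter}

\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{remark}[counter]{Remark}
\newtheorem{definition}[counter]{Definition}

\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\begin{document}
\title{$p$-adic equidistribution by an auxiliary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:} Schefer showed that the mean of $\log|F|_p$ over the Galois orbit of a torsion point of $\mathbb G_m^n$ approaches the logarithm of the Gauss norm of $F$, with a power saving in the error. We give a short proof of the uniform version of this theorem by linear algebra and double counting. It needs no geometry of numbers and no induction on $n$. A small addition shows that every exponent less than $1$ is admissible, while no exponent greater than $1$ is.

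\section{Introduction}
Fix a prime $p$ and an integer $n\ge1$, and write $\mathbb G_m^n$ for the group $(\mathbb C_p\setminus\{0\})^n$. The size of the shortest multiplicative relation satisfied by a torsion point $\bzeta=(\zeta_1,\dots,\zeta_n)\in\mathbb G_m^n$ is
$$\delta(\bzeta)=\min\{|\ba| : \ba\in\mathbb Z^n\setminus\{0\},\ \zeta_1^{a_1}\cdots\zeta_n^{a_n}=1\},\qquad\text{where } |\ba|=\max_i|a_i|.$$
The conjugates of $\bzeta$ equidistribute as $\delta(\bzeta)\to\infty$. We are concerned with test functions that have a logarithmic singularity along a hypersurface.

For $n=1$ such functions were treated by Baker, Ih and Rumely \cite{BIR}. Over $\mathbb C$ and for any $n$, Dimitrov and Habegger \cite{DH} proved that the mean of $\log|P|$ over the conjugates tends to the Mahler measure of $P$ with a power saving, provided that $P$ has algebraic coefficients and is essentially atoral. Over $\mathbb C_p$ the limit is $\log|F|_p$, where the Gauss norm $|F|_p$ is the largest absolute value of a coefficient of $F$. For convergence without a rate see Theorem 2 in \cite{Schefer} and the reference given there, or Theorem 4.3 of Gualdi and Sombra \cite{GS}, which rests on Chambert-Loir's equidistribution theorem. The power saving is due to Schefer. The following is Theorem 3 in \cite{Schefer}, with the exponent made explicit.

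\begin{theorem}\label{thm:simple}
Let $F$ be a nonzero Laurent polynomial in $n$ variables over $\mathbb C_p$ and put $\kappa=1/(2n+4)$. If $\bzeta\in\mathbb G_m^n$ is a torsion point with $\delta(\bzeta)$ large enough in terms of $F$, then no conjugate of $\bzeta$ is a zero of $F$, and
$$\frac1{[\mathbb Q(\bzeta):\mathbb Q]}\sum_{\sigma\in\mathrm{Gal}(\mathbb Q(\bzeta)/\mathbb Q)}\log|F(\sigma(\bzeta))|_p=\log|F|_p+O_{n,F}\left(\delta(\bzeta)^{-\kappa}\right).$$
\end{theorem}

Schefer deduces this from a uniform statement, Theorem 34 in \cite{Schefer}, which is the main theorem of that paper and the $p$-adic input for its application to Ih's Conjecture. There $F$ is a polynomial and the mean is taken over a subgroup $G$ of $\Gamma=\mathrm{Gal}(\mathbb Q(\bzeta)/\mathbb Q)$ with $F(\sigma(\bzeta))\neq0$ for all $\sigma\in G$. If $\delta(\bzeta)\ge C(n)\deg(F)^{C(n)}$, the error is shown to be
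\begin{equation}\label{eq:schefer}
O_n\left(\frac{\deg(F)\,[\Gamma:G]^2f_G^{1/2}\,(1+c(F))}{\delta(\bzeta)^{\kappa(n)}}\right)
\end{equation}
for some $\kappa(n)>0$. Here $f_G\ge1$ is the conductor of $G$ and $c(F)$ is as in Definition \ref{def:c} below. Our Theorem \ref{thm:main} contains this statement. It replaces $[\Gamma:G]^2f_G^{1/2}$ by $[\Gamma:G]$, allows subsets in place of subgroups, and has no hypothesis on $\delta(\bzeta)$.

As in \cite{Schefer}, the finiteness of $c(F)$ comes from Theorem 2 of Tate and Voloch \cite{TV}. We use their theorem for nothing else.

\begin{theorem}\label{thm:TV}
Fix $c_1,\dots,c_m\in\mathbb C_p$. As $\omega_1,\dots,\omega_m$ range over the roots of unity in $\mathbb C_p$, the nonzero values of $|c_1\omega_1+\dots+c_m\omega_m|_p$ are bounded away from $0$.
\end{theorem}

Beyond basic algebra, the only other input is Chebyshev's estimate
\begin{equation}\label{eq:cheb}
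\pi(2m)-\pi(m)\gg m/\log m\qquad\text{for all integers }m\ge2
\end{equation}
for the prime counting function, see Chapter 2 of \cite{AZ}.

\paragraph{Overview of the proof} The argument in \cite{Schefer} follows \cite{DH}. It factors $\bzeta$ by means of two results from the geometry of numbers, splits the Galois average accordingly, passes to one variable, and treats the remaining factor by induction on $n$. We leave $\bzeta$ as it is and look at $L^n$ consecutive powers $\bzeta^t$, where $L$ is a small power of $\delta(\bzeta)$.

By interpolation, a polynomial of degree less than $L$ in each variable almost attains its Gauss norm at one of these points. It follows that $F$ is small at no more than $n\deg(F)L^{n-1}$ of them. Otherwise we could find $P\neq 0$ vanishing at all the other points, of degree so low that the previous statement applies to $PF$, and yet $PF$ would be small at every point. Next we position the range of $t$ so that $\gg_n L^n/\log L$ of the powers are conjugates of $\bzeta$. Averaging over $\Gamma$ then shows that $F$ is small at a proportion $\ll_n\deg(F)(\log L)/L$ of the conjugates. Each of these costs at most $c(F)$. The same count gives the non-vanishing in Theorem \ref{thm:simple}, for which \cite{Schefer} appeals to Laurent's theorem.

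The individual devices are known. Lemma \ref{lem:turan} is the ultrametric form of the basic identity in Tur\'an's power sum method \cite{Turan}. Bounding the density of a set by counting the conditions it imposes on polynomials is part of the polynomial method; the closest instance we know is the work of Nie and Wang \cite{NW} over finite fields. Lemma \ref{lem:interval} is a variant of the remark, familiar from work on prime gaps, that the primes in $(m,2m]$ form an admissible set. Separating a few exceptional conjugates and bounding them uniformly is how \cite{BIR} deals with the finite places for $n=1$.

\paragraph{Organisation of the article} Section \ref{sec:notation} fixes notation and Section \ref{sec:uni} contains two facts about roots of unity. Theorems \ref{thm:main} and \ref{thm:simple} are proved in Section \ref{sec:multi}. Section \ref{sec:exp} improves the exponent and is not needed for these proofs.

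\section{Notation}\label{sec:notation}
For $\mathbf x\in\mathbb G_m^n$, $\ba\in\mathbb Z^n$ and $t\in\mathbb Z$ we put $\mathbf x^\ba=x_1^{a_1}\cdots x_n^{a_n}\in\mathbb C_p$ and $\mathbf x^t=(x_1^t,\dots,x_n^t)\in\mathbb G_m^n$. The group of $q$-th roots of unity in $\mathbb C_p$ is $\mu_q$, and $\varphi$ is Euler's function. Throughout, $\bzeta\in\mathbb G_m^n$ is a torsion point, $N$ is its order, $\delta=\delta(\bzeta)$ and $\Gamma=\mathrm{Gal}(\mathbb Q(\bzeta)/\mathbb Q)$. The conjugates of $\bzeta$ are the powers $\bzeta^u$ with $u$ coprime to $N$, and they all have the same $\delta$.

For an integer $L\ge1$ let $B_L=\{0,\dots,L-1\}^n$. A polynomial is supported in $B_L$ if its degree in each variable is less than $L$. We write $\deg$ for the total degree. The Gauss norm satisfies $|PF|_p=|P|_p|F|_p$ by Gauss's lemma, and $|F(\bzeta)|_p\le|F|_p$ by the ultrametric inequality. Constants implied by $\ll$ and $O$ depend only on the indicated subscripts. In particular $\ll_n$ is uniform in $p$.

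\begin{definition}\label{def:c}
For $F\in\mathbb C_p[X_1,\dots,X_n]\setminus\{0\}$ put
$$\ell_F(\bzeta)=\log|F|_p-\log|F(\bzeta)|_p\in[0,\infty],$$
and let $c(F)$ be the supremum of $\ell_F$ over the torsion points at which $F$ does not vanish.
\end{definition}

Such points exist because torsion points are Zariski dense. Theorem \ref{thm:TV}, applied to the coefficients of $F$, gives $c(F)<\infty$.

\section{Univariate estimates}\label{sec:uni}
We recall how far apart roots of unity are, and then bound a power sum from below in terms of these distances.

\begin{lemma}\label{lem:dist}
Let $\omega\in\mathbb C_p$ be a root of unity of order $q>1$. Then $-\log|\omega-1|_p$ equals $(\log p)/\varphi(q)$ if $q$ is a power of $p$, and $0$ otherwise. In either case it is at most $q^{-1/2}$.
\end{lemma}
\begin{proof}
If $u$ is coprime to $q$, then $\omega-1$ and $\omega^u-1$ divide each other in $\mathbb Z[\omega]$. So $|\omega-1|_p^{\varphi(q)}=|\Phi_q(1)|_p$, where $\Phi_q$ is the cyclotomic polynomial. The first claim follows, since $\Phi_q(1)=r$ if $q$ is a power of a prime $r$ and $\Phi_q(1)=1$ otherwise. For $q=p^j$, the inequality $\log p\le(p-1)/\sqrt p$ gives $(\log p)/\varphi(q)\le p^{1/2-j}\le q^{-1/2}$.
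\end{proof}

\begin{lemma}\label{lem:turan}
Let $s(t)=c_1z_1^t+\dots+c_mz_m^t$, where $c_j\in\mathbb C_p$ and the $z_j\in\mathbb C_p$ are roots of unity. Let $I$ be a set of $m$ consecutive integers. Then for each $i$
$$\max_{t\in I}|s(t)|_p\ge|c_i|_p\prod_{j\ne i}|z_i-z_j|_p.$$
\end{lemma}
\begin{proof}
Expand $R=\prod_{j\ne i}(X-z_j)=\sum_{k=0}^{m-1}r_kX^k$. If $t_0=\min I$, then
$$\sum_{k=0}^{m-1}r_k\,s(t_0+k)=\sum_{j=1}^mc_jz_j^{t_0}R(z_j)=c_iz_i^{t_0}R(z_i).$$
Now take absolute values and use $|r_k|_p\le1$.
\end{proof}

\section{Multivariate case}\label{sec:multi}
From now on $F\in\mathbb C_p[X_1,\dots,X_n]$ is a nonzero polynomial and $D=\deg(F)$.

\subsection{Preparatory results}
We show that $\ell_F$ rarely exceeds the following threshold, first along consecutive powers of $\bzeta$ and then on its Galois orbit.

\begin{definition}
For an integer $L$ with $2\le L\le\delta$ put
$$\theta_L=\max_{\ba\in B_L}\sum_{\bb\in B_L\setminus\{\ba\}}-\log|\bzeta^{\bb-\ba}-1|_p\qquad\text{and}\qquad E_L=\{\sigma\in\Gamma:\ell_F(\sigma(\bzeta))>\theta_L\}.$$
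\end{definition}

Let $\ba,\bb\in B_L$ be distinct and let $q$ be the order of $\bzeta^{\bb-\ba}$. Then $\delta\le q|\bb-\ba|<qL$, so $q>\delta/L\ge 1$. Lemma \ref{lem:dist} therefore gives
\begin{equation}\label{eq:theta}
0\le\theta_L\le L^n(L/\delta)^{1/2}.
\end{equation}
It also shows that $\theta_L$ depends only on these orders, so $\theta_L$ does not change if $\bzeta$ is replaced by a conjugate.

\begin{lemma}\label{lem:aux}
Let $2\le L\le\delta$ and let $I$ be a set of $L^n$ consecutive integers. Then the set $Z=\{t\in I:\ell_F(\bzeta^t)>\theta_L\}$ has at most $nDL^{n-1}$ elements.
\end{lemma}
\begin{proof}
Suppose that $\#Z>nDL^{n-1}$. Then $L>D$, because $\#Z\le L^n$, and
$$\#(I\setminus Z)<L^n-nDL^{n-1}\le(L-D)^n.$$
The polynomials supported in $B_{L-D}$ form a vector space of dimension $(L-D)^n$. So one of them, $P\neq0$, vanishes at $\bzeta^t$ for all $t\in I\setminus Z$. Put $s(t)=(PF)(\bzeta^t)$. Then $s(t)=0$ for $t\in I\setminus Z$, while for $t\in Z$
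$$|s(t)|_p\le|P|_p|F(\bzeta^t)|_p<e^{-\theta_L}|P|_p|F|_p=e^{-\theta_L}|PF|_p.$$
On the other hand $PF$ is supported in $B_L$. If $c_\bb$ are its coefficients, then $s(t)=\sum_{\bb\in B_L}c_\bb(\bzeta^\bb)^t$ is a power sum with $L^n$ terms. Choose $\ba$ with $|c_\ba|_p=|PF|_p$. Lemma \ref{lem:turan} gives
$$\max_{t\in I}|s(t)|_p\ge|PF|_p\prod_{\bb\in B_L\setminus\{\ba\}}|\bzeta^\ba-\bzeta^\bb|_p\ge e^{-\theta_L}|PF|_p,$$
a contradiction.
\end{proof}

Only the exponents coprime to $N$ give conjugates, and their density $\varphi(N)/N$ has no positive lower bound in terms of $\delta$ when $n\ge 2$. But we are free to choose $I$.

\begin{lemma}\label{lem:interval}
For all integers $N,m\ge1$ there are $m$ consecutive integers of which at least $\pi(2m)-\pi(m)$ are coprime to $N$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem there is an integer $t$ such that, for each prime $r\mid N$, we have $t\equiv m\pmod r$ if $r\le m$ and $t\equiv0\pmod r$ if $r>m$. Take the integers $t+1,\dots,t+m$. Suppose that $1\le j\le m$ and that $m+j$ is prime. Then $t+j\equiv m+j\not\equiv0\pmod r$ in the first case, and $t+j\equiv j\not\equiv0\pmod r$ in the second. So $t+j$ is coprime to $N$.
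\end{proof}

\begin{lemma}\label{lem:count}
For $2\le L\le\delta$ we have
$$\frac{\#E_L}{\#\Gamma}\ll_n\frac{D\log L}{L}.$$
\end{lemma}
\begin{proof}
Let $I$ be given by Lemma \ref{lem:interval} with $m=L^n$, and let $U$ be the set of its elements coprime to $N$. By \eqref{eq:cheb} we have $\#U\gg_nL^n/\log L$. We count the pairs $(\sigma,u)\in\Gamma\times U$ with $\ell_F(\sigma(\bzeta)^u)>\theta_L$. For fixed $u$, the point $\sigma(\bzeta)^u$ runs once through the conjugates of $\bzeta$, so there are exactly $\#E_L$ such $\sigma$. For fixed $\sigma$, Lemma \ref{lem:aux} applied to $\sigma(\bzeta)$ allows at most $nDL^{n-1}$ such $u$. Hence $\#U\cdot\#E_L\le nDL^{n-1}\,\#\Gamma$.
\end{proof}

\subsection{Main theorem}
It remains to choose $L$.

\begin{theorem}\label{thm:main}
Let $F\in\mathbb C_p[X_1,\dots,X_n]\setminus\{0\}$, let $\bzeta\in\mathbb G_m^n$ be a torsion point and put $\Gamma=\mathrm{Gal}(\mathbb Q(\bzeta)/\mathbb Q)$. If $M\subseteq\Gamma$ is nonempty and $F(\sigma(\bzeta))\ne0$ for all $\sigma\in M$, then
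$$0\le\log|F|_p-\frac1{\#M}\sum_{\sigma\in M}\log|F(\sigma(\bzeta))|_p\ll_n\frac{\#\Gamma}{\#M}\cdot\frac{\deg(F)\,(1+c(F))}{\delta(\bzeta)^{1/(2n+4)}}.$$
\end{theorem}
\begin{proof}
The quantity to be estimated is the mean $\Delta$ of $\ell_F(\sigma(\bzeta))$ over $\sigma\in M$, and each term lies in $[0,c(F)]$. If $F$ is constant then $\Delta=0$, so let $D\ge1$. Put $y=\delta^{1/(2n+3)}$. If $y<2$, the bound $\Delta\le c(F)$ suffices. Otherwise take $L=\lfloor y\rfloor$. Then \eqref{eq:theta} gives $\theta_L\le y^{n+1/2}\delta^{-1/2}=1/y$. We bound the terms with $\sigma\notin E_L$ by $\theta_L$ and the others by $c(F)$. By Lemma \ref{lem:count},
$$\Delta\le\theta_L+c(F)\frac{\#E_L}{\#M}\ll_n\frac1y+c(F)\,\frac{\#\Gamma}{\#M}\cdot\frac{D\log y}{y}.$$
Both $1/y$ and $(\log y)/y$ are $\ll_n\delta^{-1/(2n+4)}$.
\end{proof}

For a subgroup $M=G$ we have $\#\Gamma/\#M=[\Gamma:G]\le[\Gamma:G]^2f_G^{1/2}$. So \eqref{eq:schefer} holds with $\kappa(n)=1/(2n+4)$.

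\begin{proof}[Proof of Theorem \ref{thm:simple}]
Multiplying by a monomial changes neither $|F|_p$ nor the absolute value of $F$ at a torsion point, so we may take $F$ to be a polynomial. By Theorem \ref{thm:main} with $M=\Gamma$, it is enough to show that $\delta$ is bounded on the torsion zeros of $F$.

Let $\overline{\mathbb Q}$ be the field of algebraic numbers in $\mathbb C_p$. Write $F=e_1F_1+\dots+e_kF_k$, where the $e_i\in\mathbb C_p$ are linearly independent over $\overline{\mathbb Q}$ and the $F_i$ are nonzero polynomials over $\overline{\mathbb Q}$. Let $Q\in\mathbb Q[X_1,\dots,X_n]\setminus\{0\}$ be the product of the conjugates of $F_1$. Suppose that $F(\bzeta)=0$ and $\delta\ge2$. Then $F_1(\bzeta)=0$, so $Q$ vanishes at $\bzeta$ and hence at all its conjugates. Thus $\ell_Q(\sigma(\bzeta))=\infty$ for every $\sigma\in\Gamma$. Lemma \ref{lem:count}, applied to $Q$ with $L=\delta$, gives $\delta/\log\delta\ll_n\deg(Q)$.
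\end{proof}

\section{The exponent}\label{sec:exp}
To improve the rate we sharpen \eqref{eq:theta} and use Lemma \ref{lem:count} for all $L$ at once.

\begin{lemma}\label{lem:sharp}
For $2\le L\le\delta$ we have $\theta_L\le10nL(\log\delta)/\delta$.
\end{lemma}
\begin{proof}
Fix $\ba\in B_L$ and put $k=\lfloor\delta/L\rfloor\ge\delta/(2L)$. Let $q>1$ be a power of $p$, and let $\bb_1<\dots<\bb_r$ be the elements $\bb\in B_L$ with $\bzeta^{\bb-\ba}\in\mu_q$, in lexicographic order. One of them is $\ba$. Start from the sum of $k$ copies of $\bb_1$ and replace one summand at a time by its successor, until all summands equal $\bb_r$. This produces a strictly increasing sequence of $k(r-1)+1$ vectors in $B_\delta$. The map $\bb\mapsto\bzeta^\bb$ is injective on $B_\delta$ and sends these vectors into $\bzeta^{k\ba}\mu_q$. Hence $r-1\le q/k$.

Now apply Lemma \ref{lem:dist} to the sum defining $\theta_L$. Only terms whose order is a power of $p$ contribute. Those of order $q$ give at most $(q/k)(\log p)/\varphi(q)\le2(\log p)/k$ in total, and there are at most $2n(\log\delta)/\log p$ powers of $p$ in $(1,\delta^{2n}]$. Each term of larger order is at most $\delta^{-n}$. Therefore
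$$\theta_L\le\frac{4n\log\delta}{k}+\frac{L^n}{\delta^n}\le(8n\log\delta+1)\frac L\delta\le\frac{10nL\log\delta}{\delta}.$$
\end{proof}

\begin{theorem}\label{thm:sharp}
In the situation of Theorem \ref{thm:main}, suppose that $\delta=\delta(\bzeta)\ge2$. Then
$$\log|F|_p-\frac1{\#M}\sum_{\sigma\in M}\log|F(\sigma(\bzeta))|_p\ll_n\frac{\#\Gamma}{\#M}\cdot\frac{\deg(F)\left(c(F)+(\log\delta)^2\right)\log\delta}{\delta}.$$
In particular Theorem \ref{thm:simple} holds for every $\kappa<1$, with an implied constant that also depends on $\kappa$.
\end{theorem}
\begin{proof}
Again we may assume $D\ge1$. Put $\alpha=10n(\log\delta)/\delta$, so that $\theta_L\le\alpha L$ by Lemma \ref{lem:sharp}. Let $\sigma\in M$ and $x=\ell_F(\sigma(\bzeta))$. If $x>\alpha\delta$, then $\sigma\in E_\delta$ and $x\le c(F)$. If $\alpha J<x\le\alpha(J+1)$ for an integer $2\le J<\delta$, then $\sigma$ lies in the $J-1$ sets $E_2,\dots,E_J$. In the remaining case $x\le2\alpha$. Summing over $\sigma$ gives
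$$\sum_{\sigma\in M}\ell_F(\sigma(\bzeta))\le2\alpha\,\#M+\alpha\sum_{L=2}^{\delta-1}\#E_L+c(F)\,\#E_\delta.$$
We conclude with Lemma \ref{lem:count} and $\sum_{L=2}^{\delta-1}(\log L)/L\le(\log\delta)^2$.
\end{proof}

\begin{remark}
Theorem \ref{thm:simple} fails for every $\kappa>1$. Take $F=X_1-1$, let $\zeta_1$ have order $p^j$ with $j\ge 1$, and let the orders of $\zeta_2,\dots,\zeta_n$ be distinct primes greater than $p^j$. Then $\delta(\bzeta)=p^j$, and by Lemma \ref{lem:dist} the error has absolute value $(\log p)/\varphi(p^j)>(\log p)/\delta(\bzeta)$.
\end{remark}

\end{document}
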